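# A short proof of Alexandrov-type rigidity for minimal capillary hypersurfaces on rotational supports

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Xia proved that, under a slope condition and a two-point inequality on the profile, every compact connected embedded minimal capillary hypersurface on a one-ended rotational support is a horizontal slice. We give a one-page proof. We sum the vertical flux along each meridian, pairing each point where the meridian enters the wetted region with the point where it next leaves. The two-point inequality says exactly that every pair contributes a negative amount. The proof also shows that this inequality is unnecessary for acute contact angles, and that a $C^1$ profile suffices.

## 1. Introduction

### Setting

Let $n\ge2$ and $0<L\le\infty$, and let $\rho\in C^1([0,L))$ be positive. In $\mathbb R^n\times\mathbb R$ put
$$
S=\{(\rho(z)\omega,z):\omega\in\mathbb S^{n-1},\ 0\le z<L\},\qquad
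D_h=\{(y,h):|y|\le\rho(h)\},\qquad M=\bigcup_{0\le h<L}D_h .
$$
The balls $D_h$ are the *horizontal slices*.

Throughout, $\Sigma$ is a smooth, compact, connected, embedded minimal hypersurface with interior in $\operatorname{int}M$ and boundary $\Gamma\subset S\cap\{z>0\}$. For a disconnected hypersurface, all statements apply to each component.

Since $D_0\cup S$ is homeomorphic to $\mathbb R^n$, the hypersurface $\Gamma$ bounds a compact region $W\subset D_0\cup S$, the *wetted region*. It is the closure of the set of points enclosed by an odd number of components of $\Gamma$, and locally it lies on exactly one side of $\Gamma$.

Either $D_0\subset W$ or $W\cap D_0=\varnothing$. In the second case $[\Gamma]=0\ne[\partial D_0]$ in $H_{n-1}(S;\mathbb Z_2)$. Hence, if $\Sigma$ is homologous to $D_0$ relative to $S$ over $\mathbb Z_2$, then $D_0\subset W$.

Let $N$ be the outward unit normal of $M$ along $S$. Let $\mu$ and $\eta$ be the outward unit conormals of $\Gamma$ in $\Sigma$ and in $W$, respectively. For $0<\theta<\pi$, we call $\Sigma$ *$\theta$-capillary* if
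$$
\mu=\sin\theta\,N-\cos\theta\,\eta\qquad\text{on }\Gamma. \tag{1}
$$
This is the convention of [LX, (2.1)]. It says that $\langle\nu,N\rangle=-\cos\theta$, where $\nu$ is the unit normal of $\Sigma$ pointing into the region enclosed by $\Sigma\cup W$.

Write $v=\sqrt{1+\rho'^2}$ and $\ell=\sup\{b\in[0,L):\rho'(b)<-\cot\theta\}$, with $\sup\varnothing=0$. For $\theta\ne\pi/2$ put
$$
A=\frac{\rho^{n-1}(1+\rho'\tan\theta)}{v},\qquad
B=\frac{\rho^{n-1}(1-\rho'\tan\theta)}{v}.
$$
The *slope condition* and the *two-point inequality* are
$$
\rho'(a)>-\cot\theta\ \Longrightarrow\ \rho'(b)\ge-\cot\theta\qquad(0<a<b<L), \tag{S}
$$
$$
A(b)<B(a)\qquad(0<a<b<\ell). \tag{P}
$$

**Theorem 1.** *Let $\Sigma$ be $\theta$-capillary and assume* (S). *Then $\Sigma$ is a horizontal slice in each of the following cases:*

- (i) *$\Sigma$ is homologous to $D_0$ relative to $S$;*
- (ii) *$0<\theta\le\pi/2$;*
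- (iii) *$\pi/2<\theta<\pi$ and* (P) *holds.*

### Previous results

The best previous result is the main theorem of Li and Xia [LX, Theorem 1.1]. For $\rho\in C^2$ satisfying (S), they obtain the same conclusion in case (i), for $\theta=\pi/2$, and for $\theta\neq\pi/2$ under (P). Theorem 1 contains all three statements. They also show that (S) cannot be omitted [LX, Theorem 2.4], and that (P) cannot be omitted for any obtuse angle [LX, Proposition A.1].

Earlier, Barbosa, Freitas, Melo and Vitório [BFMV] treated the case $\theta=\pi/2$, $\rho'\ge0$, using the flux of the height function. López and Pyo [LP] treated cones in $\mathbb R^3$ by spherical reflection. Eichmair and Koerber [EK] classified compact stable minimal capillary surfaces with angle near $0$ or $\pi$ on complete embedded minimal supports of finite total curvature.

The only proof of the Li–Xia theorem known to us is the original one. Its main work is part (iii), carried out in [LX, Propositions 2.2 and 2.3]. There the flux identity is converted into an identity involving $\int_W\Delta_Sz$. On each component of $W$, a Lipschitz vector field is built from the running maximum of $A$, and its divergence and boundary values are estimated. Strictness of the resulting inequality is then proved in two cases, one by a boundary computation and one by the coarea formula.

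### What is new

1. **Pairing along meridians.** The whole construction just described is replaced by the chain (5) below. There is no auxiliary vector field, no integral over $W$, and no case analysis for strictness.
2. **Acute angles.** A single inequality, (4), gives both (i) and (ii), and shows that (P) is superfluous for $\theta<\pi/2$. In view of [LX, Proposition A.1], the angles for which (S) alone implies rigidity are exactly $\theta\le\pi/2$.
3. **Regularity.** We never differentiate $\rho'$, so $\rho\in C^1$ suffices.

As in [LX], we apply Hopf's lemma to the height function and use the vanishing of its total flux. No result of [LX] is used in our proofs. Section 3, which is not needed for Theorem 1, recovers the other two rigidity results of [LX] from the same computation.

### Standard tools

Besides the divergence theorem and Sard's theorem, the proof of Theorem 1 uses two textbook facts.

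- **Maximum principle and Hopf's lemma** [GT, §3.2]. A nonconstant harmonic function on a compact connected Riemannian manifold with boundary attains its extrema only on the boundary. Its outward derivative is positive at a maximum and negative at a minimum.
- **Area formula** [F, §3.2]. Let $\Pi:X\to Y$ be a smooth map between compact Riemannian manifolds of the same dimension, with absolute Jacobian $J_\Pi$. For every bounded Borel function $g$ on $X$,
$$
\int_X g\,J_\Pi=\int_Y\ \sum_{p\in\Pi^{-1}(\omega)}g(p)\,d\omega .
$$

## 2. Proof of Theorem 1

The outward normal of $S$ is $N=(\omega,-\rho')/v$. The upward unit tangent of the *meridian* $z\mapsto(\rho(z)\omega,z)$ is $T=(\rho'\omega,1)/v$. On $\Gamma$ set
$$
\tau=\langle\eta,T\rangle\in[-1,1].
$$
Since $\nabla^Sz=T/v$, condition (1) gives
$$
\partial_\mu z=-\frac{\rho'\sin\theta+\tau\cos\theta}{v}\qquad\text{on }\Gamma. \tag{2}
$$

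Follow a meridian upward. It starts on $\partial D_0$, and it is eventually outside the compact set $W$. It can pass between $W$ and its complement only at points of $\Gamma$. It *enters* $W$ where $\tau<0$ and *exits* where $\tau>0$.

If $z\equiv h$ on $\Sigma$, then $\Sigma\setminus\Gamma$ is open and closed in the open ball $D_h\setminus\partial D_h$, so $\Sigma=D_h$. Assume from now on that $z|_\Sigma$ is nonconstant. It is harmonic because $\Sigma$ is minimal. We derive a contradiction in each of the three cases.

### Step 1. The highest and lowest points

Let $p_-,p_+\in\Gamma$ be a lowest and a highest point of $\Sigma$, at heights $h_-<h_+$. They are critical points of $z|_\Gamma$, so $T\perp\Gamma$ and $|\tau|=1$ at both. Since $p_+$ is the last point of $\Gamma$ on its meridian, it is an exit, and $\tau(p_+)=1$. Hopf's lemma and (2) give
$$
\rho'(h_+)<-\cot\theta,\qquad \rho'(h_-)>-\tau(p_-)\cot\theta. \tag{3}
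$$
The first inequality implies $h_+<\ell$ by continuity, and $\rho'(h_-)\le-\cot\theta$ by (S). Comparing with the second inequality, we get
$$
\bigl(1-\tau(p_-)\bigr)\cot\theta<0. \tag{4}
$$
Hence $\theta>\pi/2$ and $\tau(p_-)=-1$. So $p_-$, the first point of $\Gamma$ on its meridian, is an entry. That meridian therefore starts outside $W$, and $W\cap D_0=\varnothing$. This rules out cases (i) and (ii).

### Step 2. Pairing entries with exits

Let $\Pi:\Gamma\to\mathbb S^{n-1}$ be the projection along meridians, $\Pi(y,z)=y/|y|$. Inside $T_pS$, its differential is the orthogonal projection from the hyperplane $\eta^\perp$ to the hyperplane $T^\perp$, followed by scaling by $1/\rho$. Thus
$$
J_\Pi=|\tau|\,\rho^{1-n}.
$$

By Sard's theorem and compactness, almost every meridian meets $\Gamma$ in finitely many points, all with $\tau\ne0$. By Step 1, the meridian starts and ends outside $W$. Its entry heights $a_i$ and exit heights $b_i$ therefore come in pairs:
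$$
0<a_1<b_1<\dots<a_k<b_k<\ell,\qquad k=k(\omega)\ge0 .
$$
Moreover $k\geq1$ on a set of positive measure, because $W$ has nonempty interior in $S$.

Now assume (P). Letting $b\downarrow a$ gives $A\le B$, that is, $\rho'\tan\theta\le0$ on $(0,\ell)$. We claim that
$$
0=\int_\Gamma\frac{\tau+\rho'\tan\theta}{v}
\ \le\ \int_\Gamma\frac{\tau+|\tau|\,\rho'\tan\theta}{v}
\ =\ \int_{\mathbb S^{n-1}}\sum_{i=1}^{k(\omega)}\bigl(A(b_i)-B(a_i)\bigr)\,d\omega\ <\ 0. \tag{5}
$$
We check the four relations in order.

1. The first is $\int_\Gamma\partial_\mu z=\int_\Sigma\Delta_\Sigma z=0$, written out using (2) and divided by $-\cos\theta$.
2. The second holds because $\rho'\tan\theta\le0$ on $\Gamma$ and $|\tau|\le1$.
3. The third is the area formula, with $g=A(z)$ where $\tau\ge0$ and $g=-B(z)$ where $\tau<0$. In both cases $gJ_\Pi=(\tau+|\tau|\rho'\tan\theta)/v$.
4. The fourth holds because every summand is negative by (P), and $k\ge1$ on a set of positive measure.

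The contradiction (5) rules out case (iii). ∎

## 3. Two further consequences

On a slice $D_h$ we have $\tau=1$ and $\partial_\mu z=0$. By (2), a $\theta$-capillary slice therefore satisfies
$$
\rho'(h)=-\cot\theta. \tag{6}
$$

**Corollary 2** ([LX, Corollary 1.2]). *If $S$ is a half-catenoid and $\Sigma$ is $\theta$-capillary, then $\Sigma$ is a horizontal slice and $\theta>\pi/2$.*

*Proof.* Here $\rho'$ is positive and increasing on $(0,L)$, so (S) holds. Also $\rho^{n-1}/v$ is a constant $c$. For obtuse $\theta$ this gives $A<c<B$ on $(0,L)$, so (P) holds. Apply Theorem 1 and (6). ∎

The equality case of (5) leads to *catenoid bands*, the parts of catenoids about the $z$-axis lying between two horizontal hyperplanes. Part (b) below is [LX, Theorem 1.4]. Part (a), which allows equality in (P), is not stated there.

**Theorem 3.** *Let $\Sigma$ be $\theta$-capillary with $\pi/2<\theta<\pi$. Suppose that $\rho$ is not constant on any nontrivial subinterval of $(0,\ell)$.*

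- (a) *If* (S) *holds and $A(b)\le B(a)$ for $0<a<b<\ell$, then $\Sigma$ is a horizontal slice or a catenoid band.*
- (b) *If $A(b)\ge B(a)$ for $0<a<b<L$, then $\Sigma$ is a catenoid band.*

*Proof.* In case (b), letting $b\downarrow a$ gives $\rho'\tan\theta\ge0$, so $\rho'\le0<-\cot\theta$. Thus (S) holds vacuously, and by (6) no slice is $\theta$-capillary. In both cases we may therefore assume that $\Sigma$ is not a slice, and Step 1 applies.

*The boundary consists of horizontal spheres.* The two equalities in (5) did not use (P), so they still hold. The two inequalities both become "$\le$" in case (a), and both become "$\ge$" in case (b). Since both ends of the chain are $0$, equality holds throughout. The first inequality is pointwise, so
$$
\rho'\,(1-|\tau|)=0\qquad\text{on }\Gamma .
$$
As $|\nabla^\Gamma z|^2=(1-\tau^2)/v^2$, the function $\rho\circ z$ has zero gradient on $\Gamma$. The heights attained on a component of $\Gamma$ thus form an interval in $(0,\ell)$ on which $\rho$ is constant. By hypothesis this interval is a point $h$. The component is then open and closed in the connected sphere $\partial D_h$, so it equals $\partial D_h$.

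*The hypersurface lies in a catenoid.* Along the top component $\Lambda=\partial D_{h_+}$ we have $\eta=T$. By (1), $\mu$ is rotationally invariant there, and it is not horizontal because $\partial_\mu z(p_+)>0$. Solving the catenoid equation $ff''=(n-1)(1+f'^2)$ with the corresponding initial data at $h_+$ gives a complete catenoid $C=\{|y|=f(z)\}$ tangent to $\Sigma$ along $\Lambda$.

The second fundamental forms of $\Sigma$ and $C$ agree along $\Lambda$. Indeed, they agree when one argument is tangent to $\Lambda$, because the unit normals agree along $\Lambda$. They then agree on $(\mu,\mu)$, because both traces vanish.

Hence $\Sigma\cup(C\cap\{z\ge h_+\})$ is a connected $C^2$ minimal hypersurface. Its interior is real analytic, since $C^2$ solutions of the minimal surface equation are analytic [M]. It shares an open set with the properly embedded analytic hypersurface $C$, so it lies in $C$. Thus $\Sigma$ is a compact connected domain in $C$ bounded by horizontal spheres, that is, a catenoid band. ∎
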